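\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,latexsym,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}

\title{Ramsey goodness without the regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call an $n$-vertex graph $\eps$-separable if deleting at most $\eps n$ vertices leaves components of order at most $\eps n$. Let $\eps=2^{-(dp)^{Cp}}$, where $C$ is an absolute constant. We show that every connected $d$-degenerate $\eps$-separable graph $H$ on $n$ vertices satisfies
\[
r(K_p,H)=(p-1)(n-1)+1.
\]
In fact we prove the general goodness theorem of Nikiforov and Rousseau (2009) with these explicit constants in place of tower-type ones. The proof does not use the regularity lemma, which answers a question of Fox, He and Wigderson (2021).

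The method also gives exact Ramsey numbers when both graphs are large. The formula above remains true if $K_p$ is replaced by any $d$-degenerate $p$-chromatic graph $G$ with a critical edge and at most $\eps n$ vertices. If $G$ and $H$ have maximum degree at most $d$, then Burr's lower bound for $r(G,H)$ is attained without any assumption on critical edges.
\end{abstract}

\section{Introduction}

The Ramsey number $r(G,H)$ of two graphs $G$ and $H$ is the least $N$ such that every $N$-vertex graph $\Gamma$ satisfies $G\subseteq\Gamma$ or $H\subseteq\overline\Gamma$. Chv\'atal \cite{c} proved that $r(K_p,T)=(p-1)(n-1)+1$ for each tree $T$ of order $n$. Write $s(G)$ for the smallest possible size of a color class in a proper coloring of $G$ with $\chi(G)$ colors. Burr \cite{bur} observed that
\begin{align}\label{burr}
r(G,H)\ge(\chi(G)-1)(|H|-1)+s(G)
\end{align}
whenever $H$ is connected and $|H|\ge s(G)$. When equality holds, $H$ is called {\em $G$-good}.

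A graph is {\em $d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Burr and Erd\H{o}s \cite{be} conjectured that all large connected $d$-degenerate graphs are $K_p$-good. Brandt \cite{br} disproved this with expanders, so some condition on separators is needed.

Nikiforov and Rousseau \cite[Theorem 2.1]{nr09} showed that small separators suffice. Given $p$, $d$ and $\gamma>0$, they found $c,\eta>0$ with the following property. For large $n$, every graph on $(p-1)(n-1)+1$ vertices has an edge lying in $cn^{p-2}$ copies of $K_p$, or else its complement contains every $d$-degenerate graph of order $n$ that can be split into components of order at most $\eta n$ by deleting fewer than $n^{1-\gamma}$ vertices. This settled all but one of the remaining questions of \cite{be}. Later Allen, Brightwell and Skokan \cite{abs} proved that, for any fixed $G$, large connected graphs of bounded degree and sublinear bandwidth are $G$-good. The constants in \cite{nr09} come from Szemer\'edi's regularity lemma and are of tower type.

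Reasonable bounds have been found for particular families. Fox, He and Wigderson \cite{fox} showed that the book $K_k+(n-k)K_1$ is $K_p$-good for $n\ge2^{k^{10p}}$. Chung and Lin \cite{cl} treated the graphs $K_1+nH$, and in particular showed that the fan $K_1+nK_2$ is $K_p$-good for $n\ge27p^2$. Fox, He and Wigderson asked whether the regularity lemma can be removed from the general theorem, and this question is repeated in \cite[Problem 5.5]{cl}.

\begin{definition}
A graph $H$ of order $n$ is $\eps$-separable if there is a set $S$ of at most $\eps n$ vertices such that each component of $H-S$ has at most $\eps n$ vertices.
\end{definition}

Our first theorem answers the question, with a bound of the same shape as the one in \cite{fox} for books. Its proof is completed in Section \ref{pf-1}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $d\ge1$ and $p\ge3$, with $\eps=2^{-(dp)^{Cp}}$. Let $H$ be a $d$-degenerate $\eps$-separable graph of order $n$, and let $\Gamma$ be a graph of order $(p-1)(n-1)+1$. Then some edge of $\Gamma$ lies in at least $\eps n^{p-2}$ copies of $K_p$, or $\overline\Gamma$ contains $H$.
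\end{theorem}

Thus the Nikiforov--Rousseau theorem holds with $c=\eta=\eps$ for all $n\ge\eps^{-1/\gamma}$.

A graph of treewidth $t$ is $t$-degenerate, and it can be split into components of order at most $\eps n$ by deleting at most $(t+1)/\eps$ vertices. A $K_t$-minor-free graph has degeneracy $O(t\sqrt{\log t})$ \cite{tho} and treewidth $O(t^{3/2}\sqrt n)$ \cite{ast}. So we have the following consequence.

\begin{corollary}\label{minor}
A connected $d$-degenerate graph of order $n$ and treewidth at most $\eps^2n-1$ is $K_p$-good. In particular, for an absolute constant $C'$, every connected $K_t$-minor-free graph with at least $2^{(tp)^{C'p}}$ vertices is $K_p$-good.
\end{corollary}

The second part of the paper allows $G$ to have order linear in $|H|$. Earlier results of this kind took $G$ to be the join of a clique and a graph of bounded degree \cite{nr09}, or a complete multipartite graph with one large part \cite{fox,cl}. An edge of $G$ is {\em critical} if deleting it lowers the chromatic number.

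\begin{theorem}\label{main-2}
Let $d,p,\eps$ be as in Theorem \ref{main}. Let $G$ and $H$ be $d$-degenerate graphs such that $\chi(G)=p$, $|G|\le\eps|H|$, and $H$ is connected and $\eps$-separable.

(i) If $G$ has a critical edge, then $H$ is $G$-good.

(ii) If $G$ and $H$ have maximum degree at most $d$, then $H$ is $G$-good.

(iii) In every case, $r(G,H)\le(p-1+1/d)|H|$.
\end{theorem}

Part (ii) makes the theorem of Allen, Brightwell and Skokan explicit and extends it to graphs $G$ of linear order. Since $d$ may be replaced by any larger integer, part (iii) says that the gap in (\ref{burr}) is $o(|H|)$ for graphs of bounded degeneracy with sublinear separators, provided $\chi(G)$ is bounded and $|G|=o(|H|)$.

We use several earlier ideas. The division into a case with spare room and a nearly extremal case follows \cite{nr09}. The chain of shrinking blow-ups in Lemma \ref{chain} is a counting version of the argument of \cite{fox}. Host sets defined by all but one block of a random clique appear in the work of Chen and Lin \cite{chl}; see also Dragani\'c and Sudakov \cite{ds}. What replaces the regularity lemma here is a count of the room provided by a random blow-up of $K_{p-1}$. All but an exponentially small proportion of the vertices either have essentially no neighbors in one host set, or have few neighbors in two of them. Vertices of the second kind can be used only with some waste, but they are counted twice.

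For a vertex $z$ and a nonempty set $U$, we write $\rho(z,U)$ for the proportion of vertices of $U$ adjacent to $z$ in $\Gamma$. Tuples may have repeated entries, and $N(x)$ is the common neighborhood in $\Gamma$ of the entries of $x$. A vertex {\em avoids} a set or tuple if it has no $\Gamma$-neighbor in it. A set $Q$ is {\em $\beta$-sparse} if $\rho(z,Q)\le\beta$ for all $z\in Q$. A {\em degeneracy order} of a $d$-degenerate graph is one in which each vertex has at most $d$ earlier neighbors.

\section{Embedding separable graphs}\label{embed}

Fix $d\ge1$ and $p\ge3$. Put $q=p-1$, $D=10dp$, and
\begin{gather*}
\alpha=D^{-2},\quad \tau=D^{-3},\quad \eta=D^{-8},\quad \theta=D^{-3D},\quad \sigma=\theta^3,\quad \zeta=\sigma^{5p},\\
w_j=D^{12+9(q-j)}\ \ (1\le j\le q),\quad \gamma=2^{-2q^2w_1^2},\quad \kappa=\sigma\gamma,\quad \delta=2^{-D^{C_0p}}.
\end{gather*}
Here $C_0$ is a large absolute constant. Call a positive number {\em moderate} if it is at least $2^{-D^{cp}}$ for an absolute constant $c$ that does not depend on $C_0$. All the numbers above except $\delta$ are moderate, and so is any product of at most $D^{O(p)}$ of them. Each condition that we put on $\delta$ asks it to be less than some moderate number, so all of them hold when $C_0$ is large. We then take $C$ so large that
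\begin{align}\label{eps}
\eps\le2^{-D}\delta^{(20d)^p}.
\end{align}

In this section, and in Lemmas \ref{chain}--\ref{rich}, we assume the following.

\medskip
($*$) {\em $H$ is a $d$-degenerate $\delta$-separable graph of order $n$. The graph $\Gamma$ has $N$ vertices, where $q(n-1)\le N\le pn$, and has at most $\delta N^p$ ordered $p$-cliques.}

\medskip\noindent
Note that separability forces $n\ge1/\delta$.

\begin{lemma}\label{sparse}
If $\beta\le1$ and $|X|/N$ are moderate, then the vertex set $X$ has a $\beta$-sparse subset of size at least $(\beta/2)^p|X|$.
\end{lemma}
{\bf Proof.} Suppose not, and let $Y\subseteq X$ with $|Y|\ge(\beta/2)^{p-2}|X|$. More than half of the vertices $y\in Y$ have $\rho(y,Y)>\beta/2$, since otherwise the remaining ones would form a $\beta$-sparse set of size at least $|Y|/2$. Starting from $X$, choose such a vertex and pass to its neighborhood. Do this $p-1$ times, and then choose any vertex of the last set. This gives at least $((\beta/2)^p|X|)^p>\delta N^p$ ordered $p$-cliques, a contradiction. \hfill$\Box$

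\medskip
We now measure how much of $H$ can be embedded when its separator is placed in a set $U$. Define the {\em capacity} $\capa(U)=\sum_{z\in V(\Gamma)}\psi(\rho(z,U))$, where
\[
\psi(x)=\left\{\begin{array}{ll}
1&\textrm{if }x\le\zeta,\\
1-1/D&\textrm{if }\zeta<x\le\eta,\\
\theta&\textrm{if }\eta<x\le1-\tau,\\
0&\textrm{if }x>1-\tau.
\end{array}\right.
\]

\begin{lemma}\label{cap}
If $|U|\ge\kappa N$ and $\capa(U)\ge(1+\sigma)n$, then $\overline\Gamma$ contains $H$.
\end{lemma}
{\bf Proof.} Let $B_0,B_1,B_2$ be the sets of vertices that contribute $1$, $1-1/D$, $\theta$ to $\capa(U)$, respectively. If $B_1$ or $B_2$ contributes less than $\sigma n/10$ in total, replace it by the empty set. Put
\[
\beta_0=\sigma/D^2,\quad \beta_1=D^{-2},\quad a=\tau/2,\quad \lambda=a^{3d+2},\quad L=D^{4p}.
\]
Repeated use of Lemma \ref{sparse} gives the following disjoint sets, which we call {\em cells}:

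\medskip
(a) at most $\sigma^{-3p}$ subsets of $B_0$, each $\beta_0$-sparse, covering all but $\sigma n/10$ vertices of $B_0$;

(b) at most $L$ subsets of $B_1$, each $\beta_1$-sparse, covering all but $|B_1|/(4D)$ vertices of $B_1$;

(c) if $B_2\ne\emptyset$, one $\lambda/(2d)$-sparse set $Q^*\subseteq B_2$ of size at least $(\lambda/(4d))^p|B_2|$.

\medskip\noindent
Since $\lambda\ge D^{-20d}$, we have $\lambda|Q^*|/2\ge D^{-21d(p+1)}|B_2|\ge\theta|B_2|$. If $B_2$ is empty, all conditions below that involve $Q^*$ are to be ignored.

For $i\in\{0,1\}$, say that a vertex $u$ {\em spoils} a cell $Q\subseteq B_i$ if $\rho(u,Q)>\beta_i$. Take $u\in U$ uniformly at random and apply Markov's inequality. The probability that $u$ spoils some cell in $B_0$ is at most $\sigma^{-3p}\zeta/\beta_0\le\tau/8$. The probability that the cells in $B_1$ spoiled by $u$ have total size more than $|B_1|/(4D)$ is at most $4D\eta/\beta_1\le\tau/8$. Also $\E\rho(u,Q^*)\le1-\tau$, so $\rho(u,Q^*)\le1-a$ with probability at least $\tau/2$.

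By the pigeonhole principle, there is a set $U_1\subseteq U$ with $|U_1|\ge\tau2^{-L}|U|/4$ whose vertices all satisfy $\rho(u,Q^*)\le1-a$ and all spoil the same cells. These cells lie in $B_1$ and have total size at most $|B_1|/(4D)$. We discard them.

Let $S$ be a separator of $H$ as in ($*$).

\begin{claim}\label{hubs}
There are a set $R\supseteq S$ with $|R|\le\sigma n/10$ and an embedding of $H[R]$ into $\overline\Gamma[U_1]$ with the following property. Each $v\in V(H)\setminus R$ has fewer than $2d$ neighbors in $R$, and at least $\lambda|Q^*|$ vertices of $Q^*$ avoid the images of these neighbors.
\end{claim}
{\bf Proof.} Put $\mu=\tau\kappa2^{-L}D^{-p}/8$, and let $t$ be the least positive integer with
\[
2^{3d+1}D^{3dp}a^t\le\sigma\mu/40.
\]
Both $\mu$ and $a^t$ are moderate.

We first use dependent random choice \cite{fs}. Call a tuple {\em bad} if fewer than $\lambda|Q^*|$ vertices of $Q^*$ avoid it. Choose $t$ vertices of $Q^*$ independently and uniformly. Let $U_2$ consist of the vertices of $U_1$ that avoid them, and let $b$ count the bad $3d$-tuples in $U_2$. Then $\E|U_2|^{3d}\ge a^{3dt}|U_1|^{3d}$ and $\E b\le\lambda^t|U_1|^{3d}$. So for some choice,
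\[
|U_2|^{3d}-\frac{b}{2a^{2t}}\ge\frac12a^{3dt}|U_1|^{3d},
\]
and hence $|U_2|\ge a^t|U_1|/2$ and $b\le2a^{2t}|U_2|^{3d}$. (If there is no $Q^*$, take $U_2=U_1$.) By Lemma \ref{sparse}, there is a $1/(12d)$-sparse set $U_3\subseteq U_2$ with $|U_3|\ge D^{-p}|U_2|\ge\mu a^tN$. The proportion of bad $3d$-tuples in $U_3$ is at most $2D^{3dp}a^{2t}$. Put $h=\sigma\mu a^tn/10$, so that $h\le|U_3|/4$ and $h\le\sigma n/10$.

We place vertices of $H$ into $U_3$ in batches. A batch starts with some {\em seeds}. It is completed by repeatedly adding any unplaced vertex with at least $2d$ neighbors that are already placed or already in the batch. The seeds of the first batch are the vertices of $S$. Call an unplaced vertex {\em blocked} if the images of its placed neighbors form a bad tuple. While there is a blocked vertex, we make one of them the seed of a new batch. We abort if the total number of seeds would exceed $h/2$.

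A set of $m$ vertices spans at most $dm$ edges of $H$. So at most half of the vertices in all the batches are non-seeds, and at most $h$ vertices are ever placed.

Each batch is placed in a degeneracy order of the subgraph it induces. Between batches, an unplaced vertex has fewer than $2d$ placed neighbors, so at any time it has fewer than $3d$. When its turn comes, we map it to a uniformly random unused vertex of $U_3$ that avoids the images of these neighbors. There are at least $|U_3|-|U_3|/4-h\ge|U_3|/2$ choices.

Fix $v\in V(H)$. List the images of the neighbors of $v$ that are placed while $v$ is unplaced, and extend the list to length $3d$ by independent uniform vertices of $U_3$. Any given tuple arises with probability at most $(2/|U_3|)^{3d}$. If $v$ is ever blocked, then the extended tuple is bad. This has probability at most
\[
2^{3d+1}D^{3dp}a^{2t}\le h/(4n).
\]
Hence in some outcome at most $h/4$ vertices are ever blocked. Since $|S|\le\delta n\le h/4$, the process does not abort in this outcome. Let $R$ be the set of placed vertices at its end. \hfill$\Box$

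\medskip
Put $c(Q)=(1-3d\beta_i)|Q|$ for each remaining cell $Q\subseteq B_i$ with $i\in\{0,1\}$, and put $c(Q^*)=\lambda|Q^*|/2$. Suppose that we embed some components of $H-R$ into a cell $Q$, following a degeneracy order. By Claim \ref{hubs} and the sparseness of $Q$, at each step at least $c(Q)$ vertices of $Q$ avoid the images of all embedded neighbors of the current vertex. So $Q$ can take any family of components of total order at most $c(Q)$ minus the number of vertices of $R$ mapped into $Q$.

The values $c(Q)$ add up to at least $|B_0|-\sigma n/5$ over the cells in $B_0$, and to at least $(1-1/D)|B_1|$ over the cells in $B_1$. Together with $c(Q^*)\ge\theta|B_2|$, this gives
\[
\sum_Qc(Q)\ge\capa(U)-2\sigma n/5\ge(1+3\sigma/5)n.
\]
Fill the cells one after another. Each component has order at most $\delta n$, so at most $\delta n$ is wasted in each cell. As $|R|+(\sigma^{-3p}+L+1)\delta n\le\sigma n/5$, all the components fit. \hfill$\Box$

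\section{Proof of Theorem \ref{main}}\label{pf-1}

A {\em $(j,w)$-blow-up} is a sequence $(T_1,\dots,T_j)$ of $w$-tuples of vertices of $\Gamma$ in which any two entries from different tuples are adjacent. Let $t(j,w)$ be the number of such blow-ups divided by $N^{jw}$. Given a blow-up, let $U_i$ be the common neighborhood of all the tuples other than $T_i$. Thus $U_i$ contains the entries of $T_i$, and $U_1=V(\Gamma)$ if $j=1$.

We will choose a blow-up uniformly at random. Two facts about this choice are immediate.

\medskip
(R1) Given the other tuples, the entries of $T_i$ are independent and uniform in $U_i$.

(R2) The probability of any event equals $1/t(j,w)$ times the probability that $j$ independent uniform $w$-tuples form a blow-up for which the event holds.

\medskip\noindent
In particular, (R2) gives
\begin{align}\label{large}
\Pr(|U_i|<\kappa N)\le\kappa^w/t(j,w)\le\sigma\qquad\textrm{if }t(j,w)\ge\gamma.
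\end{align}

\begin{lemma}\label{chain}
If $\overline\Gamma$ does not contain $H$, then $t(q,w_q)\ge\gamma$.
\end{lemma}
{\bf Proof.} We show by induction that $t(j,w_j)\ge2^{-2q(j-1)w_1^2}$ for $1\le j\le q$. This is clear for $j=1$. Suppose that it holds for some $j<q$. Take a random $(j,w_j)$-blow-up and an independent uniform vertex $z$.

By (\ref{large}), with probability at least $1-q\sigma$ all the sets $U_i$ have size at least $\kappa N$. In that case Lemma \ref{cap} shows that, for each $i$, at most $(1+\sigma)n/(1-1/D)\le(1+2/D)n$ vertices have density at most $\eta$ to $U_i$. The number of vertices with density more than $\eta$ to every $U_i$ is then at least
\[
N-(q-1)(1+2/D)n\ge n/2\ge N/(2p).
\]
By (R1) and Chernoff's inequality, the probability that $\rho(z,U_i)>\eta$ while $z$ is adjacent to fewer than $\eta w_j/2$ entries of $T_i$ is at most $e^{-\eta w_j/8}\le\sigma$. Since $\eta w_j/2\ge w_{j+1}$, with probability at least $1/(4p)$ the vertex $z$ is adjacent to at least $w_{j+1}$ entries of every $T_i$.

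There are at most $2^{qw_1}$ ways to select $w_{j+1}$ positions in each tuple. So for some fixed selection, the resulting $(j,w_{j+1})$-blow-up $T'$ satisfies
\[
\E\,|N(T')|/N\ge2^{-qw_1}/(4p)\ge2^{-2qw_1}.
\]
Now (R2) and Jensen's inequality give
\[
t(j+1,w_{j+1})\ge t(j,w_j)\,\E\big(|N(T')|/N\big)^{w_{j+1}}\ge t(j,w_j)\,2^{-2qw_1^2},
\]
which completes the induction. \hfill$\Box$

\medskip
The next lemma is a stability result. It is the common step in the proofs of both theorems.

\begin{lemma}\label{stable}
If $\overline\Gamma$ does not contain $H$, then there are disjoint sets $C_1,\dots,C_q$ covering all but at most $\alpha n$ vertices of $\Gamma$ such that, for each $i$,

(i) $(1-\alpha)n\le|C_i|\le(1+\alpha)n$;

(ii) every $z\in C_i$ has $\rho(z,C_i)\le\alpha$ and $\rho(z,C_j)\ge1-\alpha$ for all $j\ne i$.
\end{lemma}
{\bf Proof.} Put $w=w_q$ and $\delta_1=w^q\delta/\gamma$, and take a random $(q,w)$-blow-up. Call a vertex $z$ {\em exceptional} if one of the following holds for some $i$:

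\medskip
(E1) $z$ has a neighbor in $T_j$ for every $j\ne i$, and $\rho(z,U_i)>\zeta$;

(E2) $z$ has no neighbor in $T_i$, and $\rho(z,U_i)>\eta$;

(E3) $z$ is adjacent to at most half of the entries of $T_i$, and $\rho(z,U_i)>1-\tau$.

\medskip\noindent
Let $W_i$ be the set of vertices adjacent to more than half of the entries of $T_j$ for every $j\ne i$.

\begin{claim}\label{choice}
There is a blow-up such that $|U_i|\ge\kappa N$ for all $i$, at most $\sigma n$ vertices are exceptional, and each $W_i$ contains at most $4q\delta_1N^2$ ordered pairs of adjacent vertices.
\end{claim}
{\bf Proof.} Let $z$ and $z'$ be independent uniform vertices. If $z$ has a neighbor in every $T_i$, then it forms a $p$-clique with one entry from each tuple. By (R2), Lemma \ref{chain} and ($*$), this has probability at most $\delta_1$.

Fix $i$. The event (E1) is determined by $z$ and the tuples other than $T_i$. Given that it holds, (R1) shows that $z$ has a neighbor in $T_i$ with probability at least $\zeta$. Hence (E1) has probability at most $\delta_1/\zeta\le\sigma^2$. Again by (R1), the events (E2) and (E3) have probabilities at most $(1-\eta)^w\le\sigma^2$ and $2^w\tau^{w/2}\le\sigma^2$. So the expected number of exceptional vertices is at most $3q\sigma^2N\le\sigma n/4$.

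If $z,z'\in W_i$ are adjacent, then they have a common neighbor in $T_j$ for each $j\ne i$. So they form a $p$-clique with one entry from each of these tuples. As before, this has probability at most $\delta_1$. The claim now follows from Markov's inequality and (\ref{large}). \hfill$\Box$

\medskip
Fix such a blow-up. Let $V_i$ be the set of non-exceptional vertices $z$ with $\rho(z,U_i)\le\zeta$ and $\rho(z,U_j)>1-\tau$ for all $j\ne i$. These sets are disjoint, and $V_i\subseteq W_i$ by (E3).

\begin{claim}\label{twice}
Every non-exceptional vertex $z$ satisfies $\sum_i\psi(\rho(z,U_i))\ge1$. If $z$ lies in no $V_i$, then this sum is at least $1+\theta$.
\end{claim}
{\bf Proof.} If $z$ avoids two of the tuples, then (E2) shows that the sum is at least $2(1-1/D)\ge1+\theta$. Otherwise there is an $i$ such that $z$ has a neighbor in $T_j$ for all $j\ne i$. By (E1), the $i$th term equals $1$. Unless $z\in V_i$, some other term is at least $\theta$. \hfill$\Box$

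\medskip
Let $m$ be the number of non-exceptional vertices outside $\bigcup_iV_i$. Lemma \ref{cap} and Claim \ref{twice} give
\[
q(1+\sigma)n>\sum_{i=1}^q\capa(U_i)\ge N-\sigma n+\theta m.
\]
Since $N\ge qn-q\ge qn-\sigma n$, we get $m\le(q+2)\theta^2n$. So at most $2p\theta^2n$ vertices lie outside $\bigcup_iV_i$. Moreover $|V_i|\le\capa(U_i)<(1+\sigma)n$ for each $i$, and it follows that $|V_i|\ge(1-3p\theta^2)n$ for each $i$.

Next we apply Lemma \ref{cap} to $V_i$ itself. By Claim \ref{choice}, the number of $z\in V_i$ with $\rho(z,V_i)>\zeta$ is at most $4q\delta_1N^2/(\zeta|V_i|)\le\sigma n$. Let $m_i$ be the number of $z\notin V_i$ with $\rho(z,V_i)\le1-\tau$. Then
\[
(1+\sigma)n>\capa(V_i)\ge(1-3p\theta^2-\sigma)n+\theta m_i,
\]
so $m_i\le4p\theta n$.

Delete the vertices of these two kinds, for every $i$, and let $C_i$ be what remains of $V_i$. At most $5p^2\theta n$ vertices are deleted, and $6p^2\theta\le\alpha$. So the sets $C_i$ cover all but $\alpha n$ vertices and satisfy (i). Since $|C_j|\ge|V_j|/2$, each $z\in C_i$ has $\rho(z,C_i)\le2\zeta$ and $\rho(z,C_j)\ge1-2\tau$ for $j\ne i$. This gives (ii). \hfill$\Box$

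\medskip
Given the sets of Lemma \ref{stable}, call an edge $xy$ of $\Gamma$ {\em rich} if there is an $i$ such that $x$ and $y$ have at least $|C_j|/(16d)$ common neighbors in $C_j$ for every $j\ne i$.

\begin{lemma}\label{rich}
If $N=q(n-1)+1$ and $\overline\Gamma$ does not contain $H$, then $\Gamma$ has a rich edge.
\end{lemma}
{\bf Proof.} Suppose that no edge is rich. Then each $C_i$ is independent in $\Gamma$. Let $Z$ be the set of vertices outside $\bigcup_iC_i$.

If $z\in Z$ has a neighbor $y\in C_i$, then $\rho(z,C_j)\le1/(8d)$ for some $j\ne i$, since otherwise $zy$ would be rich. So each $z\in Z$ either avoids some $C_i$, or satisfies $0<\rho(z,C_j)\le1/(8d)$ for at least two values of $j$. Put
\[
A_i=\{z\in Z:\rho(z,C_i)=0\},\qquad F_i=\{z\in Z:0<\rho(z,C_i)\le1/(8d)\}.
\]
Then $\sum_i(|C_i|+|A_i|+|F_i|/2)\ge N>q(n-1)$. Hence for some $i$,
\begin{align}\label{room}
|C_i|+|A_i|+\lceil|F_i|/2\rceil\ge n.
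\end{align}

At least $n/2$ vertices of $H$ have degree at most $4d$, and $H$ is $(d+1)$-colorable. So there is an independent set $I$ of such vertices with $|I|=|A_i|+|F_i|\le\alpha n$. Fix a bijection $f:I\to A_i\cup F_i$. The vertices of $I$ have at most $4d\alpha n\le|C_i|$ neighbors in total. Map these neighbors into $C_i$ by a uniformly random injection.

Say that $v\in I$ succeeds if $f(v)$ avoids the images of the neighbors of $v$. This is certain if $f(v)\in A_i$, and has probability at least $1/2$ if $f(v)\in F_i$. So in some outcome at least $|A_i|+\lceil|F_i|/2\rceil$ vertices succeed. Map each of them by $f$. By (\ref{room}), at most $|C_i|$ other vertices remain, so the injection extends to all of them. As $C_i$ is a clique in $\overline\Gamma$, we obtain a copy of $H$ in $\overline\Gamma$, a contradiction. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Suppose that neither conclusion holds, and put $N=q(n-1)+1$. Then $\Gamma$ has at most $p!\,\eps N^p\le\delta N^p$ ordered $p$-cliques, so ($*$) holds.

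By Lemmas \ref{stable} and \ref{rich}, there is a rich edge $xy$. Let $i$ be the corresponding index. For each $j\ne i$ in turn, choose a vertex of $C_j$ adjacent to $x$, to $y$, and to all previously chosen vertices. At each step there are at least $(1/(16d)-q\alpha)|C_j|\ge n/(64d)$ choices. So $xy$ lies in at least $(n/(64d))^{p-2}\ge\eps n^{p-2}$ copies of $K_p$, a contradiction. \hfill$\Box$

\section{Proof of Theorem \ref{main-2}}\label{pf-2}

To apply Lemma \ref{stable}, we need to know that a $G$-free graph has few $p$-cliques even when $|G|$ is linear in $N$. The proof of the next lemma combines Lee's method of defect moments \cite{lee} with host sets like those of Chen and Lin \cite{chl}.

\begin{lemma}\label{density}
Let $\Gamma$ be a graph on $N$ vertices with more than $\delta N^p$ ordered $p$-cliques. Then $\Gamma$ contains every $d$-degenerate $p$-colorable graph $G$ with $1\le|G|\le2^{-D}\delta^{(20d)^p}N$.
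\end{lemma}
{\bf Proof.} Put $w=20d$. Applying Jensen's inequality once for each part gives $t(p,w)\ge\delta^{w^p}$. Take a random $(p,w)$-blow-up. For a tuple $x$ of length at most $d$, define
\[
g_i(x)=\left(\frac{N}{|U_i\cap N(x)|}\right)^w
\]
if all entries of $T_i$ lie in $N(x)$, and $g_i(x)=0$ otherwise. An independent uniform $w$-tuple lies in $U_i\cap N(x)$ with probability $(|U_i\cap N(x)|/N)^w$. So (R2) gives $\E g_i(x)\le\delta^{-w^p}$. We may therefore fix a blow-up such that, for all $i\le p$ and $0\le k\le d$, the average of $g_i$ over $V(\Gamma)^k$ is at most $A=p(d+1)\delta^{-w^p}$.

For a nonempty set $X$, let $\omega(X)=N/|X|$, and let $j(X)$ be the integer $j\ge1$ with $2^{j-1}\le\omega(X)<2^j$. Partition $V(\Gamma)$ at random into sets $P_1,P_2,\dots$, putting each vertex into $P_j$ with probability $2^{-j}$. Consider the sets $X=U_i\cap N(x)$ with $x$ of length at most $d$ and $\omega(X)\le N^{1/5}$. There are at most $p(N+1)^d$ of them, and $\E|X\cap P_{j(X)}|\ge N/(2\omega(X)^2)\ge N^{3/5}/2$ for each. Since $N\ge2^D$, Chernoff's inequality lets us fix a partition in which all of them satisfy
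\begin{align}\label{part}
|X\cap P_{j(X)}|\ge\frac{N}{4\omega(X)^2}.
\end{align}

Fix a proper $p$-coloring of $G$ and a degeneracy order, and call the earlier neighbors of a vertex its {\em parents}. We embed the vertices in this order. Suppose that we reach a vertex $v$ of color $i$, and let $x$ be the tuple of images of its parents. Put $X_v=U_i\cap N(x)$ and $\omega_v=\omega(X_v)$. The entries of $x$ lie in sets $U_j$ with $j\ne i$. So $X_v$ contains the entries of $T_i$, and $\omega_v^w=g_i(x)$.

We stop if $\omega_v>N^{1/5}$, or if the sum of $\omega_u^2$ over $v$ and all earlier vertices exceeds $N/32$. Otherwise we map $v$ to a uniformly random unused vertex of $X_v\cap P_{j(X_v)}$. Each earlier vertex $u$ mapped into $P_{j(X_v)}$ has $\omega_u>\omega_v/2$, so there are at most $N/(8\omega_v^2)$ such vertices. By (\ref{part}), there are at least $N/(8\omega_v^2)$ choices for $v$. Set $\omega_v=0$ if $v$ is never reached.

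We prove by induction along the order that
\begin{align}\label{moment}
\E\,\omega_v^{w/2}\le8^dA.
\end{align}
Let $\Pi_v$ be the product of $8\omega_u^2$ over the parents $u$ of $v$ if $v$ is reached, and let $\Pi_v=1$ otherwise. Given the past, a parent $u$ is mapped to any particular vertex with probability at most $8\omega_u^2/N$. Conditioning on the parents one at a time, we see that $\E(\omega_v^w/\Pi_v)$ is at most the average of $g_i$ over tuples of the relevant length, and so is at most $A$.

If $v$ is reached and has $k\ge1$ parents, then the inequality of arithmetic and geometric means gives $\Pi_v\le8^dk^{-1}\sum_u\omega_u^{w/2}$. Put $\Pi_v'=\Pi_v$ if $v$ is reached and $\Pi_v'=0$ otherwise. By induction $\E\Pi_v'\le8^d\cdot8^dA$, and this also holds when $k=0$. The Cauchy--Schwarz inequality now gives
\[
\E\,\omega_v^{w/2}\le\big(\E(\omega_v^w/\Pi_v)\big)^{1/2}\big(\E\Pi_v'\big)^{1/2}\le8^dA,
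\]
which is (\ref{moment}).

Since $w/2\ge10$, Markov's inequality shows that the process stops with probability at most
\[
8^dA|G|\left(\frac1{N^2}+\frac{32}{N}\right)\le33\cdot8^dp(d+1)2^{-D}<1.
\]
So in some outcome it embeds all of $G$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main-2}.} Let $n=|H|$. Suppose that $\Gamma$ has $N$ vertices, where $q(n-1)\le N\le pn$, that $\Gamma$ does not contain $G$, and that $\overline\Gamma$ does not contain $H$. By (\ref{eps}) and Lemma \ref{density}, condition ($*$) holds. Let $C_1,\dots,C_q$ be given by Lemma \ref{stable}, and let $Z$ be the set of the other vertices.

We have $N\le q(1+\alpha)n+\alpha n<\lfloor(q+1/d)n\rfloor$, which proves (iii). For (i) and (ii), by (\ref{burr}) it is enough to get a contradiction when $N=q(n-1)+s(G)$.

\medskip\noindent
{\it Case 1:} $G$ has a critical edge $uv$.

\medskip
Here $s(G)=1$. Lemma \ref{rich} gives a rich edge $xy$, with index $i$ say. Take a proper coloring of $G-uv$ with colors $1,\dots,q$. The vertices $u$ and $v$ have the same color, and we may assume that it is $i$. Map $u$ to $x$ and $v$ to $y$.

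Embed the other vertices in a degeneracy order. Those of color $i$ go into $C_i$, and those of color $j\ne i$ go into $C_j\cap N(x,y)$. No other vertex of color $i$ is adjacent to $u$ or $v$. So a vertex of any color $j$ has at least $(1/(16d)-d\alpha)|C_j|-|G|>0$ available images. Thus $\Gamma$ contains $G$, a contradiction.

\medskip\noindent
{\it Case 2:} $G$ and $H$ have maximum degree at most $d$.

\medskip
Let $Z_0$ consist of the vertices $z\in Z$ with $\rho(z,C_i)\ge1-1/(8d)$ for all $i$. If $|Z_0|\ge s(G)$, take a $p$-coloring of $G$ with a class of size $s(G)$, and map this class into $Z_0$. The other classes can then be embedded greedily into $C_1,\dots,C_q$, because the neighbors of a vertex exclude at most $1/8$ of its target set.

So $|Z_0|<s(G)$, and at least $q(n-1)+1$ vertices lie outside $Z_0$. Assign each $z\in Z\setminus Z_0$ to an index $i$ with $\rho(z,C_i)<1-1/(8d)$. For some $i$, the set $Z_i$ of vertices assigned to $i$ satisfies $|C_i|+|Z_i|\ge n$. Add isolated vertices to $H$ until its order is $|C_i|+|Z_i|$.

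Since $|Z_i|\le\alpha n\le n/(d^2+1)$, we can choose $|Z_i|$ vertices of $H$ at pairwise distance at least $3$. Map them onto $Z_i$. Next map their neighbors into $C_i$ one at a time, so that all edges between mapped vertices go to edges of $\overline\Gamma$. Each such neighbor is adjacent to only one chosen vertex, so it has at least $(1/(8d)-d\alpha)|C_i|-d\alpha n>0$ available images. Call the vertices mapped so far {\em fixed}. There are at most $(d+1)\alpha n$ of them.

We finish with the switching argument of Sauer and Spencer \cite{ss}. Extend the map to a bijection $f:V(H)\to C_i\cup Z_i$ that sends as few edges of $H$ as possible to edges of $\Gamma$. Suppose that some edge is sent to $\Gamma$. Then one of its ends, say $u$, is not fixed.

A vertex that is not fixed is mapped into $C_i$, and so are all its neighbors. Hence at most $d\alpha|C_i|$ non-fixed vertices $u'$ are such that $f(u')$ fails to avoid $f(N_H(u))$. Likewise, at most $d\alpha|C_i|$ of them are such that $f(u)$ fails to avoid $f(N_H(u'))$. As $(d+1)(\alpha n+1)+2d\alpha|C_i|<n$, there is a non-fixed vertex $u'\notin N_H(u)\cup\{u\}$ of neither kind. Exchanging the images of $u$ and $u'$ lowers the number of edges sent to $\Gamma$, contrary to the choice of $f$.

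So $f$ embeds $H$ into $\overline\Gamma$. This contradiction finishes the proof of Theorem \ref{main-2}. \hfill$\Box$

\section{Problems and remarks}

The results above give a sufficient condition for goodness with explicit constants. They do not characterize the $K_p$-good graphs for a given $p$, which is \cite[Problem 5.1]{cl}, and we do not claim that our value of $\eps$ is optimal. For special families such as fans, direct arguments give far better thresholds \cite{cl}.

\begin{problem}
Does Theorem \ref{main} hold with $\eps=2^{-(dp)^C}$?

{\rm Some exponential dependence is necessary. A clique $K_p$ with a path attached has treewidth $p-1$, and its Ramsey number against $K_p$ exceeds $2^{p/2}$ \cite{er}. So Corollary \ref{minor} forces $\eps\le2^{-\Omega(p)}$ when $d=p-1$. Our proof loses a second exponential in two places. One is the shrinking of the blow-ups in Lemma \ref{chain}. The other is the pigeonhole step over the cells in Lemma \ref{cap}.}
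\end{problem}

\begin{problem}
How large must $n$ be for every connected planar graph of order $n$ to be $K_p$-good?

{\rm Corollary \ref{minor} shows that $n\ge2^{p^{O(p)}}$ is enough.}
\end{problem}

\begin{problem}
Determine $r(G,H)$ in the setting of Theorem \ref{main-2} when $G$ has no critical edge and the maximum degrees are unbounded.

{\rm Equality in (\ref{burr}) can fail here, already for stars \cite{cl}. Lemmas \ref{stable} and \ref{density} reduce the problem to host graphs that are close to a complete $(p-1)$-partite graph.}
\end{problem}

\begin{thebibliography}{99}

\bibitem{abs} P. Allen, G. Brightwell and J. Skokan, Ramsey-goodness---and otherwise, {\em Combinatorica} 33 (2013), 125--160.

\bibitem{ast} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, {\em J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{br} S. Brandt, Expanding graphs and Ramsey numbers, preprint, Freie Universit\"at Berlin, 1996.

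\bibitem{bur} S. A. Burr, Ramsey numbers involving graphs with long suspended paths, {\em J. London Math. Soc.} 24 (1981), 405--413.

\bibitem{be} S. A. Burr and P. Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, {\em J. Graph Theory} 7 (1983), 39--51.

\bibitem{chl} W. Chen and Q. Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.

\bibitem{cl} F. Chung and Q. Lin, Fan-complete Ramsey numbers, arXiv:2208.05829.

\bibitem{c} V. Chv\'atal, Tree-complete graph Ramsey numbers, {\em J. Graph Theory} 1 (1977), 93.

\bibitem{ds} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{er} P. Erd\H{o}s, Some remarks on the theory of graphs, {\em Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{fox} J. Fox, X. He and Y. Wigderson, Ramsey goodness of books revisited, {\em Adv. Comb.} (2023), Paper No. 4.

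\bibitem{fs} J. Fox and B. Sudakov, Dependent random choice, {\em Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{lee} C. Lee, Ramsey numbers of degenerate graphs, {\em Ann. of Math.} 185 (2017), 791--829.

\bibitem{nr09} V. Nikiforov and C. C. Rousseau, Ramsey goodness and beyond, {\em Combinatorica} 29 (2009), 227--262.

\bibitem{ss} N. Sauer and J. Spencer, Edge disjoint placement of graphs, {\em J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{tho} A. Thomason, An extremal function for contractions of graphs, {\em Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\end{thebibliography}

\end{document}
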